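\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}

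\begin{document}

\title{Sharp universality for tropical and logarithmic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corrigan, Nabijou and Simms realised every toric monoid by tropical maps to an orthant depending on the monoid, and asked whether one orthant suffices. We show that the quadrant does, which is best possible. We deduce that every toric monoid is the basic monoid of a stable logarithmic map to a given projective normal crossings pair, provided only that the boundary is singular. In bounded genus, the least target rank which realises all monoids of rank $r\geqslant 3$ is exactly $r$. For every intermediate target rank we determine the genus required, up to absolute constants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent Universality theorems, in the tradition of Mn\"ev and Vakil \cite{Mnev,Vakil}, say that no singularity is too complicated to occur in a given moduli problem. For the space $\Log(X|D)$ of stable logarithmic maps to a normal crossings pair \cite{GS,Chen,AC} there is a virtual version of the problem. The obstruction theory of this space is relative to a logarithmically smooth stack, namely the stack of maps to the Artin fan of the pair \cite{AW}. The toric singularities of that stack are the \emph{virtual singularities} of $\Log(X|D)$. At a map with basic monoid $P$, the virtual singularity is $\Spec\Bbbk[P]$.

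Corrigan, Nabijou and Simms proved that every toric monoid occurs for genus zero maps to $\Acal^n$, for some $n$, where $\Acal=[\Aff^1/\mathbb{G}_m]$ \cite[Theorems A and B]{CNS}. Their $n$ counts the relations in a presentation, and is unbounded even among monoids of fixed rank. They showed that $n=1$ is not enough, whatever the genus \cite[Theorem D]{CNS}, and asked whether any fixed $n$ is \cite[Question C]{CNS}. We know of no later progress on this question. Here we answer it, and determine how the genus must grow as the target rank is lowered.

\subsection{Universality}
One crossing in the boundary already produces every virtual toric singularity.

\begin{introthm}[Theorem~\ref{thm:pairs}]\label{A}
Every toric singularity occurs in $\Log(\Acal^2)$. Moreover, let $(X|D)$ be a projective normal crossings pair. Then every toric monoid is the basic monoid of a stable logarithmic map to $(X|D)$ if and only if $D$ is singular.
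\end{introthm}

For example, the plane with two lines is universal, and so is the plane with a nodal cubic. The combinatorial input is the following.

\begin{introthm}[Theorem~\ref{thm:two}]\label{B}
Every toric monoid is the tropical monoid of a representable tropical type of map to $\R^2_+$. All slopes may be taken in $\{0,\pm1\}^2$.
\end{introthm}

We encode the inequalities defining the moduli cone, instead of the relations defining the monoid. A lattice basis is stored along the vertical axis, and a sawtooth path computes each linear form along the horizontal axis. The form is non-negative because the path must end inside the quadrant.

\subsection{Boundedness}
The graphs in Theorem~\ref{B} have many cycles. If we insist on genus zero, as in \cite{CNS}, the target rank can still be bounded by the rank of the monoid, and this is optimal.

\begin{introthm}[Theorem~\ref{thm:zero} and Corollary~\ref{cor:threshold}]\label{C}
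For $r\geqslant3$ and $n\geqslant1$ the following are equivalent.
\begin{enumerate}
\item $n\geqslant r$.
\item Every toric monoid of rank $r$ arises from a representable type of map to $\R^n_+$ of genus zero.
\item For some $g$, every toric monoid of rank $r$ arises from a representable type of map to $\R^n_+$ of genus at most $g$.
\end{enumerate}
\end{introthm}

In particular, no fixed target rank is universal in bounded genus. The restriction $r\geqslant3$ is necessary, since all monoids of rank two arise with $n=1$ in genus one \cite[Section 3.2]{CNS}.

\subsection{Sources and targets}
For $2\leqslant n\leqslant r\leqslant k$, let $G(n,r,k)$ be the least $g$ with the following property: every toric monoid of rank $r$ with at most $k$ extremal rays arises from a representable type of map to $\R^n_+$ of genus at most $g$. The next result interpolates between Theorems~\ref{B} and~\ref{C}.

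\begin{introthm}[Theorems~\ref{thm:tradeoff} and~\ref{thm:rate}]\label{D}
For all $2\leqslant n\leqslant r\leqslant k$,
\[
\frac1{720}\cdot\frac{k(r-n)}{n^2}-1\ \leqslant\ G(n,r,k)\ \leqslant\ 365\cdot\frac{k(r-n)}{n^2}+1 .
\]
For the quadrant and $r\geqslant5$ we have, with an absolute implied constant,
\[
G(2,r,k)=\frac{r-3}{2}\,k+O(r^2).
\]
\end{introthm}

The constants $720$ and $365$ are not optimised, and we determine the exact coefficient of $k$ only in the case displayed. The lower bounds come from a parameter count. Reduced modulo a prime, the same count shows that even abelian quotient singularities cannot all be obtained with bounded genus and bounded target rank.

\subsection{Context}
The device of imposing an equation by confining a vertex to a face is taken from \cite{CNS}. Our sawtooth is a linear relative of the von Staudt constructions behind \cite{Mnev}. To pass from tropical types to maps to $(X|D)$ we use meromorphic sections of normal bundles with matching leading coefficients, a description of logarithmic maps developed by Farajzadeh-Tehrani \cite{FT}; see also \cite{Ionel}.

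A tropical type resembles a realisation of a linear code on a graph, in the sense of Forney \cite{Forney}. The spaces $S_x$ in Lemma~\ref{lem:tree} are the minimal state spaces of that theory. Cutting a graph to obtain complexity bounds is also familiar there \cite{HC,Kashyap}. We combine such cuts with a dimension count.

\subsection*{Notation}
We work over an algebraically closed field $\Bbbk$ of characteristic zero. Moduli spaces of maps are unions over all discrete data. We write $[n]=\{1,\dots,n\}$, denote the standard basis of $\Q^n$ by $\e_i$, and use $\langle\ \rangle$ for $\Q$-linear span.

\section{Preliminaries}

\subsection{Tropical monoids}
We recall from \cite[Section 1]{CNS} the data on which the monoid depends. A \textbf{tropical type} $\tau$ of map to $\R^n_+$ has a finite connected graph $\Gamma$, a subset $I(v)\subseteq[n]$ recording the face containing each vertex $v$, and a slope $m_{\vec e}\in\Z^n$ for each oriented edge, changing sign with the orientation. Its \textbf{generators} are the symbols $\ell_e$ for edges $e$ and $\f(v)_i$ for $i\in I(v)$. We put $\f(v)_i=0$ for $i\notin I(v)$. An edge $\vec e$ from $v$ to $v'$ gives the relations
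\begin{equation}\label{eq:rel}
\f(v')_i=\f(v)_i+(m_{\vec e})_i\,\ell_e\qquad(i\in[n]).
\end{equation}
The type is \textbf{representable} if these have a real solution in which every generator is positive. The face containing $e$ is then indexed by $I(e)=I(v)\cup I(v')$.

Let $M_\tau$ be the abelian group with these generators and relations, modulo torsion. For representable $\tau$, the \textbf{tropical monoid} $P_\tau$ is the saturation in $M_\tau$ of the submonoid spanned by the generators. It is the basic monoid of \cite[Construction 1.16]{GS}, and the singularity $\Spec\Bbbk[P_\tau]$ occurs in $\Log(\Acal^n)$ \cite[Proposition 1.12]{CNS}.

Legs and vertex genera do not affect $P_\tau$, and multidegrees are determined by balancing, so we omit all three. The \textbf{genus} of $\tau$ is $b_1(\Gamma)$. A lower bound for it is also a lower bound for the arithmetic genus of the source curve.

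\subsection{Models}
Fix a toric monoid $P$ of rank $r\geqslant1$. Put $M=P^{\mathrm{gp}}$ and $V=M\otimes\Q$. Let $C\subseteq V$ be the strictly convex cone spanned by $P$, so that $P=C\cap M$, and put $C^+=C\setminus\{0\}$. Call $u\in V$ \textbf{definite} if one of $\pm u$ lies in $C^+$, and write $|u|$ for that one.

We also fix a $\Z$-basis $b_1,\dots,b_r$ of $M$ contained in $P$. To find one, extend a primitive interior vector of $C$ to a basis, and add a large multiple of it to the other basis vectors.

\begin{definition}
A \textbf{model} of rank $n$ is a finite connected graph with positions $\p(v)\in C^n$, lengths $\lambda_e\in C^+$ and slopes $m_{\vec e}\in\Q^n$, such that
\[ \p(v')=\p(v)+m_{\vec e}\,\lambda_e \]
for every edge $\vec e$ from $v$ to $v'$. Put $I(v)=\{i:\p(v)_i\neq0\}$, and let $F$ be the $\Q$-vector space with generators $\ell_e,\f(v)_i$ and relations \eqref{eq:rel}. The model is \textbf{exact} if the evaluation map
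\[ F\to V,\qquad \ell_e\mapsto\lambda_e,\quad \f(v)_i\mapsto\p(v)_i \]
is an isomorphism. Let $W_v\subseteq V$ be the span of the coordinates of $\p(v)$. A definite element of $V$ is \textbf{available} if it lies in some $W_v$.
\end{definition}

\begin{lemma}\label{lem:integral}
Suppose that an exact model has integer slopes, and that its lengths and coordinates lie in $M$, generate $M$ as a group, and generate $C$ as a cone. Then its underlying type $\tau$ is representable and $P_\tau\cong P$.
\end{lemma}

\begin{proof}
Evaluation $M_\tau\to M$ is injective by exactness and surjective by hypothesis. It sends the generators to elements of $C^+$ which generate $C$. A linear functional positive on $C^+$ therefore shows that $\tau$ is representable, and $P_\tau\cong C\cap M$.
\end{proof}

\subsection{Operations on models}
We enlarge models in two ways. In both, the new positions must lie in $C^n$ and the new lengths in $C^+$.
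\begin{itemize}
\item A \textbf{drop} is an edge from an existing vertex $v$ to a new vertex, with length $\p(v)_i$ and with $i$th slope coordinate $-1$, for some $i\in I(v)$. It does not change the genus.
\item An \textbf{ear} is a new path between two existing vertices, whose edges have linearly independent slopes. It raises the genus by one.
\end{itemize}

\begin{lemma}\label{lem:moves}
For a drop or an ear, the map from the old space $F$ to the new one is surjective. In particular both operations preserve exactness.
\end{lemma}

\begin{proof}
At the end of a drop the $i$th coordinate is zero, so \eqref{eq:rel} gives $\ell_e=\f(v)_i$. Along an ear from $v$ to $v'$ we have $\sum m_{\vec e}\,\ell_e=\f(v')-\f(v)$, which can be solved for the $\ell_e$. In both cases \eqref{eq:rel} then determines the coordinates of the new vertices.
\end{proof}

\begin{lemma}\label{lem:extract}
Let $v$ be a vertex in a model of rank $n\geqslant2$, let $u=\sum c_i\,\p(v)_i\in C^+$, and let $j\in[n]$. Some sequence of drops leads from $v$ to a new vertex $w$ with $\p(w)=u\,\e_j$, and with $\f(w)_j=\sum c_i\,\f(v)_i$ in $F$.
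\end{lemma}

\begin{proof}
By strict convexity $c_i>0$ for some $i\in I(v)$, say $i=1$. Drop the other non-zero coordinates in turn, with slopes $-\e_i+(c_i/c_1)\e_1$, treating those with $c_i\geqslant0$ first. At each stage the first coordinate lies in $\p(v)_1+C$ or in $u/c_1+C$, hence in $C^+$. We arrive at $(u/c_1)\e_1$. A drop of slope $-\e_1+c_1\e_2$ leads to $u\,\e_2$, and if $j\neq2$ a drop of slope $-\e_2+\e_j$ leads to $u\,\e_j$. The identity in $F$ follows from \eqref{eq:rel} along this path.
\end{proof}

\begin{proposition}\label{prop:criterion}
Consider an exact model of rank $n\geqslant2$ and genus $g$. Suppose that $b_1,\dots,b_r$ are available, and that every extremal ray of $C$ contains an available element or an edge length. Then $P\cong P_\tau$ for a representable type $\tau$ of map to $\R^n_+$ of genus $g$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:extract} and one further drop, any available element of $C^+$ can be made an edge length. So we may assume that the lengths include the $b_i$ and meet every extremal ray. Multiply each length not in $M$ by a positive integer to bring it into $M$, dividing its slope by the same integer. Then multiply all positions and slopes by a common positive integer, so that they lie in $M^n$ and $\Z^n$. These changes only rescale the generators of $F$, so the model remains exact. Now apply Lemma~\ref{lem:integral}.
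\end{proof}

\section{Universality}

\noindent We first realise $P$ in the quadrant (Section~\ref{sec:two}), and then in genus zero (Section~\ref{sec:zero}). In Section~\ref{sec:pairs} we lift tropical types to stable logarithmic maps, and in Section~\ref{sec:plane} we treat the tropical plane.

\subsection{Main construction}\label{sec:two}

\begin{theorem}[Theorem~\ref{B}]\label{thm:two}
For every toric monoid $P$ there is a representable type $\tau$ of map to $\R^2_+$, with slopes in $\{0,\pm1\}^2$, such that $P_\tau\cong P$.
\end{theorem}

\begin{proof}
If $P=0$ take one vertex at the origin. Otherwise, start with a vertex $o$ at the origin, joined by edges of slope $(0,1)$ to vertices $w_i$ at $(0,b_i)$ for $i\in[r]$. The $r$ edge lengths form a basis of $F$, so this model is exact.

Given a non-zero $u\in P$, write
\[ u=c_1b_{i_1}+\dots+c_qb_{i_q} \]
with non-zero integers $c_j$, the positive ones coming first. Indices may repeat. Each partial sum $s_j=c_1b_{i_1}+\dots+c_jb_{i_j}$ is a positive combination of basis vectors or lies in $u+P$. Hence $s_j\in P\setminus\{0\}$.

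A drop of slope $(c_1,-1)$ from $w_{i_1}$ reaches $(s_1,0)$. Having reached $(s_{j-1},0)$, attach the ear
\[
(s_{j-1},0)\xrightarrow{\ (0,1)\ }(s_{j-1},b_{i_j})\xrightarrow{\ (-1,0)\ }(0,b_{i_j})
\]
ending at $w_{i_j}$. Its lengths are $b_{i_j}$ and $s_{j-1}$. From its middle vertex, a drop of slope $(c_j,-1)$ reaches $(s_j,0)$. After $q-1$ ears we arrive at $(u,0)$.

Do this for a generator $u$ of each extremal ray, repeating indices so that every $c_j=\pm1$. The resulting model is exact by Lemma~\ref{lem:moves}, and it satisfies the hypotheses of Lemma~\ref{lem:integral}.
\end{proof}

\begin{remark}\label{rem:cost}
If we do not repeat indices then $q\leqslant r$. So once the vertices $w_i$ are present, any definite element can be made available while raising the genus by at most $r-1$.
\end{remark}

\begin{example}
The cone over a unit square has extremal generators $b_1,b_2,b_3$ and $u=b_1+b_2-b_3$. The sawtooth for $u$ is
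\[ (0,b_1)\to(b_1,0)\to(b_1,b_2)\to(b_1+b_2,0)\to(b_1+b_2,b_3)\to(u,0). \]
Horizontal edges tie its two peaks to $w_2$ and $w_3$, and so fix their heights.
\end{example}

\subsection{Genus zero}\label{sec:zero}

\begin{theorem}\label{thm:zero}
Every toric monoid of rank $r$ is the tropical monoid of a representable type of map to $\R^r_+$ of genus zero.
\end{theorem}

\begin{proof}
For $r\leqslant1$ use a single vertex or a single edge. For $r\geqslant2$, take the path starting at the origin whose $i$th edge has slope $\e_i$ and length $b_i$. This model is exact. Its last vertex $v$ has position $(b_1,\dots,b_r)$, so $W_v=V$ and every definite element is available. Apply Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{Singularities of moduli}\label{sec:pairs}
A representable type need not come from a map to a given pair, because of conditions on degrees and on gluing around cycles. These can be met by attaching trees which leave the monoid unchanged.

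\begin{proposition}\label{prop:lift}
Let $(X|D)$ be a projective normal crossings pair with a point lying on at least $n$ branches of $D$. Let $\tau$ be a representable type of map to $\R^n_+$. Then there is a basic stable logarithmic map to $(X|D)$ with basic monoid $P_\tau$, whose dual graph is obtained from $\Gamma$ by attaching trees. If $(X|D)$ is $\PP^n$ with $n$ coordinate hyperplanes, all components of the source may be taken rational.
\end{proposition}

\begin{proof}
Label $n$ branches at the given point by $[n]$. For $I\subseteq[n]$, consider the space of points of $X$ equipped with distinct branches of $D$ through them, labelled by $I$. Let $Y_I$ be the connected component containing our labelled point. It is smooth and projective, and carries the normal bundles $N_i$ of the branches $i\in I$. Forgetting labels gives maps $Y_J\to Y_I$ for $I\subseteq J$. Let $Y_I^\circ$ be the dense open set of points lying on no unlabelled branch.

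For each edge $e$, choose $y_e\in Y^\circ_{I(e)}$ and \'etale local equations $z_{e,i}$ for the branches $i\in I(e)$ at $y_e$.

\smallskip\noindent\emph{Step 1: components.}
For each vertex $v$ we construct:
\begin{itemize}
\item a smooth connected projective curve $\Ccal_v$, with distinct points $q_{\vec e}$ and uniformisers $t_{\vec e}$ at them, indexed by the edges $\vec e$ leaving $v$;
\item a map $\phi_v\colon\Ccal_v\to Y_{I(v)}$ which meets $Y^\circ_{I(v)}$ and sends $q_{\vec e}$ to the image of $y_e$;
\item non-zero rational sections $\nu_{v,i}$ of $\phi_v^*N_i$ for $i\in I(v)$.
\end{itemize}
Given these data and a local equation $z$ of a branch of $D$, define locally on $\Ccal_v$
\[
\big(z^v,a^v(z)\big)=
\begin{cases}
\big(dz(\nu_{v,i}),\ \f(v)_i\big)&\text{if the branch has label } i\in I(v),\\
\big(\phi_v^*z,\ 0\big)&\text{otherwise.}
\end{cases}
\]
Thus $z^v$ is a non-zero meromorphic function and $a^v(z)\in P_\tau$. Multiplying $z$ by a unit multiplies $z^v$ by the pullback of that unit. We require that at $q_{\vec e}$
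\begin{equation}\label{eq:match}
z_{e,i}^v=t_{\vec e}^{\,(m_{\vec e})_i}\big(1+O(t_{\vec e})\big)\qquad\text{for all } i\in I(e).
\end{equation}

For $i\in I(e)\setminus I(v)$ the exponent is positive by representability, and these $z_{e,i}$ are part of a coordinate system on $Y_{I(v)}$. So for these $i$, condition \eqref{eq:match} is ensured by prescribing a finite jet of $\phi_v$ at $q_{\vec e}$. Prescribe one further jet, based in $Y^\circ_{I(v)}$.

Finitely many jets of positive order can always be interpolated. Indeed, their graphs, placed over distinct points of $\PP^1$, form a finite curvilinear subscheme of $Y_{I(v)}\times\PP^1$. By Bertini's theorem \cite{KA}, a finite curvilinear subscheme of a smooth connected projective variety lies on a smooth connected complete intersection curve. Take this curve as $\Ccal_v$, with uniformisers pulled back from $\PP^1$. If $Y_{I(v)}$ is a projective space we may instead take $\Ccal_v=\PP^1$, by polynomial interpolation in an affine chart.

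For $i\in I(v)$, condition \eqref{eq:match} prescribes the leading terms of $\nu_{v,i}$. Choose large disjoint finite sets $Z_i\subseteq\phi_v^{-1}(Y^\circ_{I(v)})$ avoiding the $q_{\vec e}$. By Riemann--Roch there is a section $\nu_{v,i}$ with the prescribed leading terms, whose other poles are simple and lie in $Z_i$.

\smallskip\noindent\emph{Step 2: the additional poles.}
Let $q\in Z_i$ be a pole of $\nu_{v,i}$. Put $m_j=\operatorname{ord}_q\nu_{v,j}$ for $j\in I(v)$ and $m_j=0$ otherwise. Then $m_i=-1$ and $m_j\geqslant0$ for $j\neq i$. Attach to $v$ an edge $\vec e$ of slope $m$, ending at a new vertex $v'$ with $I(v')=I(v)\setminus\{i\}$. The new relations are equivalent to
\[ \ell_e=\f(v)_i,\qquad \f(v')_j=\f(v)_j+m_j\f(v)_i\quad(j\in I(v')), \]
so the type remains representable and its monoid is unchanged.

Set $q_{\vec e}=q$ and $y_e=\phi_v(q)$. Choose a uniformiser at $q$, and scale local equations $z_{e,j}$ so that \eqref{eq:match} holds on $\Ccal_v$. Now apply Steps 1 and 2 to $v'$. Since $|I(v')|<|I(v)|$, the process terminates.

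\smallskip\noindent\emph{Step 3: gluing.}
Glue the curves along the edges, to obtain a nodal curve $\Ccal$ and a map $\phi\colon\Ccal\to X$. All poles of the $z^v$ are now at nodes. Mark the finitely many smooth points at which some $z^v$ vanishes. Mark three more points on each component, so that $\phi$ is stable.

Give $\Ccal$ the structure of a logarithmic curve over $(\Spec\Bbbk,P_\tau)$ as follows. Write $\chi^a$ for the section of the base logarithmic structure given by $a\in P_\tau$. At the node $e$ joining $v$ to $v'$, adjoin lifts $T,T'$ of the two chosen uniformisers, with $TT'=\chi^{\ell_e}$. At the markings use the usual structure.

The logarithmic structure of $X$ is \'etale locally freely generated over the units by equations of branches. Away from the nodes, define on $\Ccal_v$
\[ \phi^\flat(z)=\chi^{a^v(z)}z^v. \]
This lifts $\phi^*z$ and is compatible with multiplication by units. At the node $e$, for $i\in I(e)$ and $m=(m_{\vec e})_i$, relation \eqref{eq:rel} gives
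\[ \chi^{\f(v)_i}\,T^{m}=\chi^{\f(v')_i}\,(T')^{-m}. \]
One of the exponents $\pm m$ is non-negative, so this is a section of the logarithmic structure. By \eqref{eq:match}, on each branch $\phi^\flat(z_{e,i})$ differs from it by a unit with value $1$ at the node. The two units glue, so $\phi^\flat$ extends across the node.

The resulting logarithmic map has the enlarged type of Step 2, apart from legs. The canonical map from its basic monoid to $P_\tau$ is therefore an isomorphism.
\end{proof}

\begin{theorem}[Theorem~\ref{A}]\label{thm:pairs}
Every toric singularity occurs in $\Log(\Acal^2)$. For a projective normal crossings pair $(X|D)$, every toric monoid is the basic monoid of a point of $\Log(X|D)$ if and only if $D$ is singular.
\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{thm:two}. If $D$ is singular then two branches meet, and we apply Theorem~\ref{thm:two} and Proposition~\ref{prop:lift}. If $D$ is smooth it defines a strict map $X\to\Acal$, so every basic monoid comes from a representable type of map to $\R_+$. The cone over a lattice heptagon does not arise in this way \cite[Theorem D]{CNS}.
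\end{proof}

In the same way, Theorem~\ref{thm:zero} shows that every toric monoid of rank $r$ is the basic monoid of a genus zero stable logarithmic map to $\PP^r$ with $r$ coordinate hyperplanes.

\subsection{Maps to the tropical plane}\label{sec:plane}
For balanced tropical maps to $\R^n$ up to translation, the monoid is generated by the edge lengths, subject to the relations given by cycles, and is then torified \cite[Section 2.4]{CNS}. Universality is proved there with $n$ depending on the monoid.

\begin{corollary}
Every toric monoid arises from a representable type of balanced tropical map to $\R^2$.
\end{corollary}

\begin{proof}
In the model of Theorem~\ref{thm:two}, join $o$ to each vertex $(s_j,0)$ by an ear consisting of one horizontal edge. Every vertex on an axis is now joined to $o$ along that axis, so the face conditions follow from \eqref{eq:rel} and $\f(o)=0$. Hence the edge lengths, modulo cycle relations and torsion, present $M$. They lie in $C^+$ and meet every extremal ray. Forget the faces, and add legs to balance the vertices.
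\end{proof}

\section{Boundedness}

\noindent We now bound the number of parameters in the monoids of given genus and target rank. Bounding the genus does not bound the size of the graph, and all our cones are rational, so a count for each graph separately would not suffice. We need finitely many families which account for all graphs at once.

\subsection{Trees}

\begin{lemma}\label{lem:tree}
Consider a finite tree with a $\Q$-vector space $W_x$ at each vertex and each edge $x$, and a linear map $W_v\to W_e$ for each incidence. Assume $\dim W_v\leqslant n$ for all vertices $v$. Let $\widetilde V$ be the colimit and $d$ its dimension. Suppose that $K$ marked vectors, each placed in some $W_x$, span $\widetilde V$. Suppose that each edge carries at most one of them, and that at most $k$ edges carry one.

Then $R=\ker(\Q^K\to\widetilde V)$ lies in a closed subset of the Grassmannian which depends only on $n,K,d,k$ and has dimension at most
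\[ nK-d+\min(k,d). \]
\end{lemma}

\begin{proof}
Regard both vertices and edges as nodes of the barycentric subdivision, rooted at a vertex. For a node $x$, let $A_x\subseteq[K]$ index the vectors placed at or below $x$, and let $A'_x$ index those placed at $x$. Put $R_x=R\cap\Q^{A_x}$, and let $Q_x$ be the projection of $R$ to $\Q^{A_x}$.

The quotient $S_x=Q_x/R_x$ is the intersection in $\widetilde V$ of the spans of the vectors indexed by $A_x$ and by its complement. Let $v$ be $x$ if $x$ is a vertex, and the parent of $x$ if $x$ is an edge. Then $\widetilde V$ is the pushout over $W_v$ of the colimits of the two corresponding parts of the tree. Hence $S_x$ lies in the image of $W_v$, and $\dim S_x\leqslant n$.

With $y$ running over the children of $x$, we have
\[
R_x^-:=\bigoplus_y R_y\ \subseteq\ R_x\ \subseteq\ Q_x\ \subseteq\ Q_x^-:=\Q^{A'_x}\oplus\bigoplus_yQ_y .
\]
Put $\kappa_x=\dim R_x/R_x^-$, $w_x=\dim Q_x^-/R_x$ and $\rho_x=\dim Q_x^-/Q_x$. Given the data of the children, the pair $(R_x,Q_x)$ is a point of a flag variety of dimension
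\begin{equation}\label{eq:flag}
\kappa_xw_x+\rho_x(w_x-\rho_x).
\end{equation}
At the root $R_x=Q_x=R$. Telescoping gives $\sum\kappa_x=K-d$ and $\sum\rho_x=d$.

If $x$ is a vertex, then $Q_x^-/R_x\subseteq\widetilde V$ is spanned by the $S_y$ and the vectors placed at $x$. These lie in the image of $W_x$, so $w_x\leqslant n$. If $x$ is an edge, it has one child $y$, and
\[ \kappa_x+w_x=|A'_x|+\dim S_y\leqslant|A_x'|+n. \]
So $w_x\leqslant n$ unless $x$ is a marked edge with $\kappa_x=0$ and $w_x=n+1$. It follows that \eqref{eq:flag} is at most $n\kappa_x+(n-1)\rho_x$, except that it may be larger by one at a marked edge with $\rho_x=1$. There are at most $\min(k,d)$ such edges. The sum of \eqref{eq:flag} over all nodes is therefore at most
\[ n(K-d)+(n-1)d+\min(k,d), \]
which is the asserted bound.

Finally, no choice is made at $x$ if $A_x$ is empty or equals $A_y$ for a child $y$. The remaining nodes correspond to the distinct non-empty sets $A_x$. So $R$ lies in the image of a tower of flag bundles, which is determined by this family of subsets of $[K]$ and by the dimensions of the $R_x$ and $Q_x$. Only finitely many towers occur, and we take the union of their images.
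\end{proof}

\subsection{Counting parameters}
Call a spanning tuple $(u_1,\dots,u_k)$ in $\Q^r$ \textbf{$(n,g)$-attainable} if there are a representable type $\tau$ of map to $\R^n_+$ of genus at most $g$, and an isomorphism $M_\tau\otimes\Q\cong\Q^r$, under which every $u_i$ is a non-zero multiple of a generator.

\begin{proposition}\label{prop:count}
For $n\geqslant1$, the Zariski closure in $\Aff^{rk}$ of the set of $(n,g)$-attainable tuples has dimension at most
\[ \min\big\{\,r^2+nk+n^2g,\ \ r^2-r+(n+1)k+n(n-1)g\,\big\}. \]
\end{proposition}

\begin{proof}
An entry proportional to another contributes one parameter, and both bounds grow by at least one with $k$. By induction we may restrict to tuples with pairwise non-proportional entries.

Fix such a tuple and a corresponding type. Let $W_v\subseteq\Q^r$ be spanned by the $\f(v)_i$. For an edge $e$ with ends $v,v'$ put $W_e=W_v+\Q\ell_e=W_{v'}+\Q\ell_e$. Each relation \eqref{eq:rel} holds inside some $W_e$, so $\Q^r$ is the colimit of the inclusions $W_v\to W_e$.

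Choose a spanning tree. For the $j$th edge outside it, detach one end from its vertex $v_j$ and attach it to a new leaf $v'_j$ carrying a copy of $W_{v_j}$. This gives a tree with colimit $\widetilde V$. The kernel of $\widetilde V\to\Q^r$ is spanned by the differences $w'-w$, where $w\in W_{v_j}$ and $w'$ is its copy at $v_j'$. Choose subspaces $U_j\subseteq W_{v_j}$ such that taking differences identifies $\bigoplus U_j$ with this kernel. Put $c_j=\dim U_j\leqslant n$ and $c=\sum c_j$. Then $\dim\widetilde V=r+c$.

Place each $u_i$ at the vertex or edge of a generator proportional to it. Choose a basis of each $U_j$, and place it at both $v_j$ and $v_j'$. These $K=k+2c$ vectors span $\widetilde V$, and Lemma~\ref{lem:tree} applies to their space of relations $R$.

The $u_i$ together with one copy of each basis define a surjection $\Q^{k+c}\to\Q^r$. Its kernel is the image of $R$ under the map $\Q^K\to\Q^{k+c}$ which identifies the two copies. A surjection is determined by its kernel up to $\mathrm{GL}_r$. Hence this extended tuple lies in a closed set $Z\subseteq\Aff^{r(k+c)}$, depending only on $n,r,k$ and the $c_j$, with
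\[ \dim Z\leqslant r^2+n(k+2c)-(r+c)+\min(k,r+c). \]
The bases of the $U_j$ were arbitrary, so the fibre of $Z\to\Aff^{rk}$ over $(u_1,\dots,u_k)$ has dimension at least $\sum c_j^2$. The points with such a fibre form a constructible set of dimension at most $\dim Z-\sum c_j^2$.

There are finitely many possibilities for the $c_j$. For the first bound use $\min(k,r+c)\leqslant r+c$ and $2nc_j-c_j^2\leqslant n^2$. For the second use $\min(k,r+c)\leqslant k$ and $(2n-1)c_j-c_j^2\leqslant n(n-1)$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $k\geqslant r\geqslant3$ and $n\geqslant1$. Suppose that every toric monoid of rank $r$ with at most $k$ extremal rays arises from a representable type of map to $\R^n_+$ of genus at most $g$. Then
\begin{align}
n^2g&\geqslant k(r-n)-r^2,\label{eq:L1}\\
n(n-1)g&\geqslant k(r-n-1)-r^2+r,\label{eq:L2}\\
n^2g&\geqslant\lfloor r^2/4\rfloor-2nr.\label{eq:L3}
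\end{align}
For \eqref{eq:L3} it is enough that every simplicial toric monoid of rank $r$ arises.
\end{theorem}

\begin{proof}
The vectors $(1,i,\dots,i^{r-1})$ for $i\in[k]$ generate the $k$ distinct extremal rays of a strictly convex cone of full dimension. The same holds for every nearby rational tuple. Each extremal ray of a tropical monoid contains a generator, so all these tuples are $(n,g)$-attainable. They are Zariski dense in $\Aff^{rk}$, and Proposition~\ref{prop:count} gives \eqref{eq:L1} and \eqref{eq:L2}.

For \eqref{eq:L3}, view $2r$-tuples as pairs $(U,B)$ of $r\times r$ matrices. The closure $Z$ of the attainable pairs is invariant under $\mathrm{GL}_r$. Its open subset where $B$ is invertible is therefore isomorphic to $\mathrm{GL}_r\times Z'$, where $Z'=\{U:(U,\mathrm{Id})\in Z\}$. By Proposition~\ref{prop:count},
\[ \dim Z'\leqslant2nr+n^2g. \]

Let $p$ be a prime, and let $A$ be an integer matrix of size $\lfloor r/2\rfloor\times\lceil r/2\rceil$. Consider the monoid of points of $\Z^r$ in the cone spanned by the columns of
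\[ U_A=\begin{pmatrix}\mathrm{Id}&A\\0&p\,\mathrm{Id}\end{pmatrix}. \]
The generators of a type realising it generate the group $\Z^r$. So some $r$ of them form a matrix $B$ which is invertible modulo $p$. The pair $(U_A,B)$ is attainable, and thus $B^{-1}U_A$ is a $p$-integral point of $Z'$. Its reduction modulo $p$ has kernel $\{(-Ay,y)\}$, which determines $A$ modulo $p$.

The closure of $Z'$ in $\Aff^{r^2}_\Z$ therefore has at least $p^{\lfloor r^2/4\rfloor}$ points over $\mathbb F_p$. By Noether normalisation, spread out over $\Z[1/N]$ for some $N$, it has $O(p^{\dim Z'})$ such points. Let $p\to\infty$.
\end{proof}

\begin{corollary}[Theorem~\ref{C}]\label{cor:threshold}
Let $r\geqslant3$. If $n\geqslant r$, all toric monoids of rank $r$ arise from maps to $\R^n_+$ in genus zero. If $n<r$, they do not all arise in bounded genus.
\end{corollary}

\begin{proof}
For $n\geqslant r$ use Theorem~\ref{thm:zero}, viewing $\R^r_+$ as a face of $\R^n_+$. For $n<r$ let $k\to\infty$ in \eqref{eq:L1}.
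\end{proof}

\subsection{Genus against target rank}

\begin{theorem}[Theorem~\ref{D}]\label{thm:tradeoff}
Let $2\leqslant n\leqslant r\leqslant k$ and put $\theta=k(r-n)/n^2$. Then
\[ \theta/720-1\leqslant G(n,r,k)\leqslant365\,\theta+1. \]
\end{theorem}

\begin{proof}
Write $G=G(n,r,k)$ and $s=r-n$. If $s=0$ then $G=0$ by Theorem~\ref{thm:zero}, so assume $s\geqslant1$.

\smallskip\noindent\emph{Lower bound.}
If $k\geqslant3r$, then \eqref{eq:L1} gives $G+1\geqslant s(k-r-n)/n^2\geqslant\theta/3$. If $k<3r$ and $r\geqslant16n$, then \eqref{eq:L3} gives $G+1\geqslant r^2/(8n^2)\geqslant\theta/24$. In the remaining case $\theta<3\cdot16\cdot15=720$.

\smallskip\noindent\emph{Upper bound when $8s>n$.}
We run the sawtooth on blocks. Put $d=\lfloor n/2\rfloor$ and use only the first $2d$ coordinates. Split $b_1,\dots,b_r$ into $\lceil r/d\rceil$ blocks $B_j\in C^d$, padding with zeros. Join a vertex $o$ at the origin to vertices $w_j$ at $(0,B_j)$, by paths which raise one coordinate at a time. This is an exact model of genus zero.

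Suppose we have a vertex at $(S,0)$ with $S\in C^d$. Attach an ear running through $(S,B_j)$ to $w_j$, again changing one coordinate at a time. For a $d\times d$ matrix $A$, drops of slopes $(A\e_i,-\e_i)$ lead from $(S,B_j)$ to $(S+AB_j,0)$, provided that all coordinates stay in $C$.

Split the extremal generators into at most $\lceil k/d\rceil$ blocks $U\in C^d$. Write each as
\[ U=\sum_jA_j^+B_j-\sum_jA_j^-B_j \]
where the matrices $A_j^\pm$ have non-negative entries. Starting from $o$, add the positive terms and then the negative ones. Throughout, the first $d$ coordinates are non-negative combinations of the $b_i$ or form a vector in $U+C^d$, so all drops are allowed. By Proposition~\ref{prop:criterion},
\[
G\leqslant2\Big\lceil\frac kd\Big\rceil\Big\lceil\frac rd\Big\rceil\leqslant\frac{9kr}{2d^2}\leqslant\frac{81kr}{2n^2}\leqslant365\,\theta,
\]
using $k\geqslant r\geqslant2d$, then $d\geqslant n/3$, and then $r<9s$.

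\smallskip\noindent\emph{Upper bound when $8s\leqslant n$.}
Here one ear can serve many blocks. Put
\[ d=\lfloor n/2\rfloor-1\geqslant n/4,\qquad q=\lfloor n/(2s)\rfloor-1\geqslant n/(4s). \]
Divide the extremal generators and the $b_i$ into at most $\lceil(k+r)/d\rceil$ groups of size at most $d$. Choose $h$ in the interior of $C$. Choose general $y_1,\dots,y_s\in C$, so that they are independent and their span meets $\langle h,\Lambda\rangle$ trivially for every group $\Lambda$. Complete these to a basis $h,x_1,\dots,x_{n-1},y_1,\dots,y_s$ of $V$. For a rational $(n-1)\times s$ matrix $B$, put
\[ \p_B=(h,\ x+By)\in V^n. \]
Any $\p_B$ is joined to any $\p_{B'}$ by a path with lengths $y_1,\dots,y_s$ and slopes $(0,(B'-B)\e_i)$.

An element $\gamma h+\alpha x+\beta y$, with row vectors $\alpha,\beta$, lies in the span of the coordinates of $\p_B$ if and only if $\alpha B=\beta$. Say that $B$ \emph{serves} a group if this holds for all its members. By the choice of $y$, each linear relation among the $\alpha$'s of a group also holds among its $\beta$'s. So these equations are consistent. The columns of a matrix serving the group may thus be chosen independently, from affine subspaces of dimension at least $n-1-d\geqslant n/2\geqslant(q+1)s$.

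Fix a matrix $B_*$ with independent columns. Given at most $q$ groups, we can therefore choose matrices $B_1,B_2,\dots$ serving them, one column at a time, so that all columns of $B_*,B_1,B_2,\dots$ are independent. The path
\[ \p_0\to\p_{B_1}\to\p_{B_2}\to\dots\to\p_{B_*} \]
then has independent slopes. Begin with the direct path from $\p_0$ to $\p_{B_*}$, and attach such paths until every group is served.

Now replace each $x_i$ by $x_i+Nh$ with $N$ large. This changes no slope, length or space $W_v$, and it moves every coordinate into $C^+$. The initial path is an exact model, because the coordinates of $\p_0$ and the $s$ lengths give bases of both $F$ and $V$. The other paths are ears. By Proposition~\ref{prop:criterion},
\[ G\leqslant\Big\lceil\frac{k+r}{dq}\Big\rceil\leqslant32\,\theta+1.\qedhere \]
\end{proof}

\subsection{The exact rate for the quadrant}
We finish by showing that \eqref{eq:L2} is asymptotically sharp when $n=2$ and $r\geqslant5$. All models in this section have rank two, and the \textbf{cost} of an operation is the increase in genus.

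If $a$ and $b$ are available, Lemma~\ref{lem:extract} gives vertices at $(|a|,0)$ and $(0,|b|)$. An ear between them gives a vertex at $(|a|,|b|)$. We call this a \textbf{join}. It costs one, and makes every definite combination of $a$ and $b$ available. The next lemma performs two consecutive additions at the same cost.

\begin{lemma}\label{lem:shortcut}
In an exact model, let $v$ be a vertex at $(a,b)$ and let $\delta,\delta'$ be a basis of $W_v$. Define a linear map $\mu\colon W_v\to\Q$ by $\mu(\delta)=-1$ and $\mu(\delta')=1$. Suppose that $u$ and $u+\delta'$ are definite, that $u-\delta$ is available, and that
\[ a+\mu(a)u,\quad b+\mu(b)u\ \in C^+. \]
Then at cost one, preserving exactness, we can make $|u|$ an edge length and $u+\delta'$ available.
\end{lemma}

\begin{proof}
Attach an edge $e$ of length $|u|$ from $v$ to a new vertex $v'$ at $(a+\mu(a)u,\ b+\mu(b)u)$. Then $W_{v'}$ contains $\delta-u$ and $\delta'+u$. Identify the old space $F$ with $V$. The new one is $V\oplus\Q\ell$, where $\ell=\pm\ell_e$ evaluates to $u$. The combination of the $\f(v')_i$ whose coefficients express $\delta$ in terms of $a,b$ equals $\delta-\ell$.

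Apply Lemma~\ref{lem:extract} to reach the position $(|u-\delta|,0)$ twice: once from $v'$ using this combination up to sign, and once from the old model. Identify the two endpoints. This costs one and imposes $\delta-\ell=\delta-u$. Hence $V$ surjects onto the resulting space $F$, and the model is exact.
\end{proof}

\begin{theorem}[Theorem~\ref{D}]\label{thm:rate}
For $k\geqslant r\geqslant5$ we have $G(2,r,k)=\frac{r-3}2k+O(r^2)$.
\end{theorem}

\begin{proof}
The lower bound is \eqref{eq:L2}. For the upper bound we walk from each extremal ray to the next by a sequence of additions, and use Lemma~\ref{lem:shortcut} to save one addition at each ray.

\smallskip\noindent\emph{Step 1: coordinates.}
We may assume that $C$ has exactly $k$ extremal rays, spanned by $u_1,\dots,u_k$, with indices read modulo $k$. Any three of these vectors are independent. Choose an interior point $h\in C$ outside all the spaces $\langle u_{i-1},u_i,u_{i+1}\rangle$, and a hyperplane $H\subseteq V$ containing $h$ but no $u_i$. Rescale the $u_i$ by non-zero rationals, of either sign, so that
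\[ \delta_i:=u_{i+1}-u_i\in H. \]
The $u_i$ remain definite, and $\delta_{i-1},\delta_i$ are independent in $H/\Q h$.

Put $t=\lfloor(r-1)/2\rfloor\geqslant2$. Choose a basis of $H$ consisting of $h,z_2,\dots,z_t,x_1,\dots,x_t$, together with $x_0$ if $r$ is even. Let $\gamma,\zeta_j,\xi_j$ be the coordinates dual to $h,z_j,x_j$, and set $z_1=0$ and $\zeta_1=-(\zeta_2+\dots+\zeta_t)$. For a general basis the following hold for every $i$, since each is a non-empty Zariski open condition.
\begin{enumerate}
\item[(a)] $\sum_{j\in J}\zeta_j(\delta_i)\neq0$ for every non-empty proper subset $J\subset[t]$.
\item[(b)] For each $j\in[t]$, the functionals $\zeta_j,\xi_j$ are independent on $\langle\delta_{i-1},\delta_i\rangle$. If $r$ is even, so are $\zeta_1,\xi_0$, and so are $\xi_0,\xi_1$.
\end{enumerate}

For a small rational $\eps>0$ put $h_j=h+\eps z_j$ and $L_j=\langle h_j,x_j\rangle$, except that $L_1=\langle h,x_0,x_1\rangle$ if $r$ is even. Then $H=L_1\oplus\dots\oplus L_t$. The components $\delta^{(j)}\in L_j$ of $\delta\in H$ are given by
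\begin{align*}
\eps\delta^{(j)}&=\zeta_j(\delta)\,h_j+\xi_j(\delta)\,\eps x_j\qquad(j\geqslant2),\\
\eps\delta^{(1)}&=\big(\zeta_1(\delta)+\eps\gamma(\delta)\big)h+\xi_1(\delta)\,\eps x_1+\xi_0(\delta)\,\eps x_0,
\end{align*}
where the last term is omitted if $r$ is odd. In particular $\eps\delta^{(j)}\to\zeta_j(\delta)h$ as $\eps\to0$. By (a), for small $\eps$ the elements
\begin{equation}\label{eq:definite}
\delta_i^{(j)}\qquad\text{and}\qquad u_i+\sum_{j\in J}\delta_i^{(j)}\quad(\emptyset\neq J\subsetneq[t])
\end{equation}
are all definite.

\smallskip\noindent\emph{Step 2: preparation.}
Start with the vertices $o,w_1,\dots,w_r$ of Theorem~\ref{thm:two}. Using Remark~\ref{rem:cost} and joins, make $u_1$ available, and create vertices at $(h_j,h_j+\eps x_j)$ for $j\in[t]$ and at $(h,h+\eps x_0)$ if $r$ is even. This costs $O(r^2)$. All components $\delta_i^{(j)}$ with $\dim L_j=2$ are now available.

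Suppose that $r$ is even, and let $i\in[k]$ be odd. In the basis $h,\eps x_0,\eps x_1$, the vectors $\eps\delta_{i-1}^{(1)},\eps\delta_i^{(1)}$ form a $2\times3$ matrix whose three maximal minors have non-zero limits, by (b). So their span has a basis
\[ a=h+\alpha\eps x_0,\qquad b=h+\beta\eps x_1, \]
where $\alpha,\beta$ have finite non-zero limits as $\eps\to0$. Both $a$ and $b$ are available, and a join creates a vertex at $(a,b)$. Doing this for every odd $i$ costs $\lceil k/2\rceil$, and makes $\delta_1^{(1)},\dots,\delta_{k-1}^{(1)}$ available.

\smallskip\noindent\emph{Step 3: the walk.}
For $1\leqslant i<k$, pass from $u_i$ to $u_{i+1}$ by adding the components $\delta_i^{(j)}$. Use the order $j=1,\dots,t$ for odd $i$ and the reverse order for even $i$. By \eqref{eq:definite}, each of these $t(k-1)$ additions can be performed by a join.

For $1<i<k$, the addition arriving at $u_i$ and the addition leaving it use the same index $j$, namely $j=1$ for odd $i$ and $j=t$ for even $i$. Put $\delta=\delta_{i-1}^{(j)}$ and $\delta'=\delta_i^{(j)}$. Step 2 provides a vertex at some $(a,b)$ with $\langle a,b\rangle=\langle\delta,\delta'\rangle$ and with $a,b\to h$ as $\eps\to0$. By (b), the matrix expressing $\eps\delta,\eps\delta'$ in terms of $a,b$ tends to an invertible matrix. The functional $\mu$ of Lemma~\ref{lem:shortcut} therefore has $\mu(a),\mu(b)=O(\eps)$.

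For small $\eps$ that lemma applies with $u=u_i$. It replaces the two additions at $u_i$ by one operation of cost one, and makes $|u_i|$ an edge length. Since $t\geqslant2$, these pairs of additions are disjoint. The walk thus costs
\[ t(k-1)-(k-2)=(t-1)(k-1)+1. \]
At the end $u_1$, $u_k$ and the $b_i$ are available, so Proposition~\ref{prop:criterion} applies. If $r$ is odd, then $t-1=(r-3)/2$. If $r$ is even, then $t-1=(r-4)/2$, and Step 2 contributes a further $\lceil k/2\rceil$. In both cases the genus is at most $\frac{r-3}2k+O(r^2)$.
\end{proof}

\end{document}
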